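\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Loop group and affine Lie algebra of $\fsl_n$]{A Short Proof of the Dai--Zhu Construction of Representations of the Loop Group and Affine Lie Algebra of $\fsl_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Loop groups and affine Lie algebras act on spaces of functions of infinitely many variables, and as a rule they do so only after a central extension. Dai and Zhu \cite{DZ1} found such an action on an eigenspace $\cS_\lambda$ of the operator
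\begin{equation}\label{1.1}
\pi_tf(x_{-1},x_{-2},\dots)=\int_{\RR^n}f(y,x_{-1},x_{-2},\dots)\,dy ,
\end{equation}
where $f$ is a Schwartz function on $\RR^n[t^{-1}]t^{-1}$. Their main result has two parts. A central extension of a group containing $SL_n(\RR((t)))$ acts on $\cS_\lambda$ by integral operators \cite[Theorem 2.4]{DZ1}, and $\widehat{\fsl}_n$ acts on $\cS_\lambda$ with level $1$ by explicit formulas \cite[Theorem 4.2]{DZ1}. In this note we prove both parts, for all $n\ge2$ and all $\lambda\in\CC^*$, using only calculus and linear algebra.

The second part is the harder one, because a negative mode of $\widehat{\fsl}_n$ acts by an infinite sum of differential operators followed by a power of $\pi_t$. The proof in \cite{DZ1} commutes these sums term by term. Of the brackets involving a negative mode it writes out one, $[E_{vu}t,E_{uv}t^{-1}]$, and leaves the others to similar calculations. The sequel \cite{DZ2} quotes the result and interprets it in terms of vertex algebras. Related constructions are the normally ordered quadratic operators of \cite{FF}, the Weil representation of \cite{Z}, and Kapranov's double projective limits of spaces of measures \cite{K}; the last two are compared in \cite{CZ}.

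To explain our method, we look first at a finite dimensional space. There the linear vector field attached to the map $x\mapsto\xi(x)w$ satisfies
\begin{equation}\label{1.2}
-\xi\,\partial_wf=\xi(w)f-\partial_w(\xi f).
\end{equation}
So, modulo total derivatives, a matrix acts by its trace. In infinite dimensions this remains true for operators of finite rank, but $\cS_\lambda$ now contains no total derivative other than $0$. We may therefore check any identity in $\cS_\lambda$ modulo total derivatives. When we do so, the powers of $\pi_t$ drop out, every mode becomes a linear vector field, and the central term is the trace of a finite rank operator. All brackets are treated at once, with no infinite sums, normal ordering or completions.

The reduction modulo total derivatives is our main contribution; we have not seen it used for this theorem. The idea of obtaining a residue as the trace of a commutator of truncated multiplication operators is Tate's \cite{T}, and it is a standard source of the affine cocycle \cite[Chapter 6]{PS}. For the group, we follow the construction of \cite{DZ1}, but we replace the Bruhat decomposition and the commutation formulas used there by the remark that a character of $GL_n$ is trivial on $SL_n$. The scalar in Lemma \ref{central} is the absolute value of a tame symbol, which is well known to arise as a commutator \cite{ADK}. No result of these papers is assumed below.

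The note is organized as follows. Section 2 treats the loop group. Section 3 contains two lemmas on total derivatives, from which Section 4 deduces the theorem on $\widehat{\fsl}_n$. Section 5, which is not needed for either theorem, shows that the second action is the derivative of the first.

\section{The Representation of Loop $SL_n$}

Put $F=\RR((t))$, $R=\RR[[t]]$ and $X=F^n/R^n$. We identify $X$ with $\RR^n[t^{-1}]t^{-1}$ and write its elements as
\[
x=\sum_{i\ge1}x_{-i}t^{-i},\qquad x_{-i}=(x^1_{-i},\dots,x^n_{-i})\in\RR^n .
\]
Let $\cS$ be the space of functions $X\to\CC$ that restrict to a Schwartz function on each finite dimensional subspace.

Let $M$ be the monoid of $n\times n$ matrices over $R$ with non-zero determinant. An element $g\in M$ maps $X$ onto $X$. Its kernel $V_g=g^{-1}R^n/R^n$ is finite dimensional, since $t^lg^{-1}\in M$ for large $l$. Let $\widehat M$ be the set of pairs $(g,\mu)$ with $g\in M$ and $\mu$ a Haar measure on $V_g$. Such a pair acts by integration along the fibres of $g$:
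\begin{equation}\label{2.1}
\pi(g,\mu)f(x)=\int_{V_g}f(g^{-1}x+y)\,\mu(dy),
\end{equation}
where $g^{-1}x$ is any preimage of $x$. This operator preserves $\cS$. Indeed, the preimage of a finite dimensional subspace $W$ is isomorphic to $W\oplus V_g$, and we are integrating a Schwartz function over the second summand.

Since $g_2$ maps $V_{g_1g_2}$ onto $V_{g_1}$ with kernel $V_{g_2}$, the formula
\begin{equation}\label{2.2}
\int_{V_{g_1g_2}}f\,d(\mu_1*\mu_2)=\int_{V_{g_1}}\int_{V_{g_2}}f(g_2^{-1}y+z)\,\mu_2(dz)\,\mu_1(dy)
\end{equation}
defines a Haar measure $\mu_1*\mu_2$. Set $(g_1,\mu_1)(g_2,\mu_2)=(g_1g_2,\mu_1*\mu_2)$. Applying (\ref{2.2}) to the translates of $f$ gives $\pi(\alpha\beta)=\pi(\alpha)\pi(\beta)$ for $\alpha,\beta\in\widehat M$. The product is therefore associative, because $g$ and the non-zero operator $\pi(g,\mu)$ determine $\mu$. The pairs over the identity matrix $I$ form a central subgroup $\RR_{>0}$ of the monoid $\widehat M$, and any two pairs over the same matrix differ by a unique element of this subgroup.

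Let $\hat t\in\widehat M$ be the matrix $tI$ with Lebesgue measure on its kernel $\RR^nt^{-1}$. Then $\pi(\hat t\,)$ is the operator $\pi_t$ of (\ref{1.1}).

\begin{lemma}\label{central}
Let $\alpha=(g,\mu)\in\widehat M$, and let $c$ be the coefficient of the lowest power of $t$ in $\det g$. Then $\hat t\alpha=|c|\,\alpha\hat t$.
\end{lemma}

\begin{proof}
Both $\hat t\alpha$ and $\alpha\hat t$ lie over $tg$, so $\hat t\alpha=\chi(g)\,\alpha\hat t$ for a number $\chi(g)>0$ independent of $\mu$. The function $\chi$ is multiplicative and $\chi(tI)=1$. Hence $\chi(t^lg)=\chi(g)$, $l\in\ZZ$, extends it to a character of $GL_n(F)$. This character is trivial on the commutator subgroup $SL_n(F)$.

Write $\det g=t^k\eta$ with $\eta\in R$ and $\eta(0)=c$. The matrices $g^n$ and $t^k\eta I$ have equal determinants, so $\chi(g)^n=\chi(\eta I)$. Let $\beta$ be $\eta I$ with the counting measure on $\{0\}$, so that $\pi(\beta)f(x)=f(\eta^{-1}x)$. Then
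\[
\pi_t\pi(\beta)f(0)=\int_{\RR^n}f(c^{-1}yt^{-1})\,dy=|c|^n\,\pi(\beta)\pi_tf(0).
\]
Thus $\chi(\eta I)=|c|^n$ and $\chi(g)=|c|$.
\end{proof}

Let $GL_n(F)_0$ be the group of matrices whose determinant has lowest coefficient $\pm1$, and let $\widehat M_0$ consist of the pairs $(g,\mu)\in\widehat M$ with $g\in GL_n(F)_0$. By the lemma, $\hat t$ is central in $\widehat M_0$. Define $\widehat{GL_n}(F)_0$ by inverting $\hat t$. That is, it is the monoid $\ZZ\times\widehat M_0$, in which $(l,\alpha)$ and $(l',\alpha')$ are identified if $\hat t^{\,l+N}\alpha=\hat t^{\,l'+N}\alpha'$ for large $N$.

Fix $\lambda\in\CC^*$ and put
\[
\cS_\lambda=\{f\in\cS\mid\pi_tf=\lambda f\}.
\]
As observed in \cite{DZ1}, this space is non-zero. It contains $\prod_{i\ge1}\varphi(x_{-i})$ for any Schwartz function $\varphi$ on $\RR^n$ with $\varphi(0)=1$ and $\int\varphi=\lambda$.

\begin{theorem}[{\cite[Theorem 2.4]{DZ1}}]\label{group}
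The map $(l,(g,\mu))\mapsto t^lg$ makes $\widehat{GL_n}(F)_0$ a group which is a central extension of $GL_n(F)_0$ by $\RR_{>0}$. The formula
\[
\pi(l,(g,\mu))=\lambda^l\pi(g,\mu)
\]
defines a representation of this group on $\cS_\lambda$, and hence a representation of the preimage $\widehat{SL_n}(F)$ of $SL_n(F)$.
\end{theorem}

\begin{proof}
The map is a surjective homomorphism of monoids. Two elements with the same image can be written with the same $l$, so they differ by a unique element of $\RR_{>0}$. In particular, a lift of $g$ and a lift of $g^{-1}$ have product in $\RR_{>0}$, in either order, so every element is invertible. Finally, $\widehat M_0$ preserves $\cS_\lambda$ because $\hat t$ is central in it. As $\hat t$ acts there by $\lambda\ne0$, the action extends by the stated formula.
\end{proof}

\section{Linear Vector Fields Modulo Total Derivatives}

For $w\in X$ and an $\RR$-linear map $A:X\to X$, put
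\[
\partial_wf(x)=df_x(w),\qquad D_Af(x)=-df_x(Ax).
\]
Both operators preserve $\cS$. Indeed, let $W$ be a finite dimensional subspace with basis $w_i$ and coordinates $\xi_i$. On $W$, the function $\partial_wf$ is computed inside $W+\RR w$, and $D_Af=-\sum_i\xi_i\partial_{Aw_i}f$.

For $k\ge0$, let $\cN_k$ be the span of the functions $\partial_wf$ with $f\in\cS$ and $t^kw=0$ in $X$. We call the elements of $\cN=\bigcup_k\cN_k$ \emph{total derivatives}, and write $\equiv$ for congruence modulo $\cN$.

\begin{lemma}\label{calculus}
Let $A,B,C$ be linear maps $X\to X$.
\begin{enumerate}
\item[(a)] $[D_A,D_B]=D_{[A,B]}$ and $[D_A,\partial_w]=\partial_{Aw}$.
\item[(b)] If $t^kC=0$, then $D_Cf-(\tr C)f\in\cN_k$ for $f\in\cS$. In particular, $D_Cf\equiv(\tr C)f$ for every $C$ of finite rank.
\item[(c)] If $\alpha=(g,\mu)\in\widehat M$ and $s:X\to X$ is a linear map with $gs=1$, then
\[
\pi(\alpha)\partial_w=\partial_{gw}\pi(\alpha),\qquad D_A\pi(\alpha)=\pi(\alpha)D_{sAg}.
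\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The chain rule gives
\[
D_AD_Bf(x)=d^2f_x(Ax,Bx)+df_x(BAx),\qquad \partial_wD_Af(x)=-d^2f_x(w,Ax)-df_x(Aw).
\]
The second derivatives cancel in the commutators.

(b) The kernel of $t^k$ is finite dimensional, so $C$ is a finite sum of maps $x\mapsto\xi(x)w$ with $t^kw=0$. Such a map has trace $\xi(w)$. Now use (\ref{1.2}).

(c) For the first identity, differentiate $(\pi(\alpha)f)(gz)=\int_{V_g}f(z+y)\,\mu(dy)$ with respect to $z$ in the direction $w$. For the second, fix $x$. On the fibre $gz=x$ we have $D_{sAg}f(z)=-\partial_wf(z)$ with the constant vector $w=sAx$. By the first identity, the integral over this fibre is $-(\partial_{Ax}\pi(\alpha)f)(x)=(D_A\pi(\alpha)f)(x)$.
\end{proof}

By (a) and (c), all the operators $D_A$ and $\pi(\alpha)$ preserve $\cN$. By (c) we also have $\pi_t\cN_{k+1}\subset\cN_k$, and therefore $\pi_t^k\cN_k=0$.

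\begin{lemma}\label{lift}
We have $\cS_\lambda\cap\cN=0$. If $h\in\cS$ and $(\pi_t-\lambda)h\in\cN_j$, then $\lambda^{-j}\pi_t^jh$ lies in $\cS_\lambda$ and is congruent to $h$.
\end{lemma}

\begin{proof}
If $f\in\cS_\lambda\cap\cN_k$, then $\lambda^kf=\pi_t^kf=0$. For the second assertion, $(\pi_t-\lambda)\pi_t^jh\in\pi_t^j\cN_j=0$, and the polynomial $\lambda^{-j}\pi_t^j-1$ is divisible by $\pi_t-\lambda$.
\end{proof}

\section{Action of the Affine Lie Algebra $\widehat{\fsl}_n$}

The Lie algebra $\widehat{\fsl}_n=\fsl_n\otimes\CC[t,t^{-1}]\oplus\CC K$ has central element $K$ and bracket
\[
[at^m,bt^l]=[a,b]t^{m+l}+m\,\delta_{m+l,0}\tr(ab)K .
\]
We take $a,b\in\fsl_n(\RR)$ and extend all formulas $\CC$-linearly.

For $m\in\ZZ$, let $T_m$ be the operator on $\RR[t^{-1}]t^{-1}$ that multiplies by $t^m$ and discards the non-negative powers of $t$. Write $X=\RR^n\otimes\RR[t^{-1}]t^{-1}$ and put $D(at^m)=D_{a\otimes T_m}$. Define $\pi(K)=1$ and
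\begin{equation}\label{4.1}
\pi(at^m)=\lambda^{-j}\pi_t^j\,D(at^m),\qquad j=\max(0,-m).
\end{equation}
In coordinates, for $a=(a_{uv})$, $m\ge0$ and $j>0$, this reads
\[
\pi(at^m)=-\sum_{u,v}a_{uv}\sum_{i\ge1}x^v_{-i-m}\partial_{x^u_{-i}},\qquad
\pi(at^{-j})=-\lambda^{-j}\pi_t^j\sum_{u,v}a_{uv}\sum_{i\ge1}x^v_{-i}\partial_{x^u_{-i-j}} .
\]
These are the operators (4.1)--(4.3) of \cite{DZ1}.

\begin{theorem}[{\cite[Theorem 4.2]{DZ1}}]\label{algebra}
The operators {\rm(\ref{4.1})} preserve $\cS_\lambda$ and define on it a representation of $\widehat{\fsl}_n$ of level $1$.
\end{theorem}

\begin{proof}
Let $f\in\cS_\lambda$. The map $t$ acts on $X$ as $1\otimes T_1$ and has the right inverse $1\otimes T_{-1}$. So Lemma \ref{calculus}(c) gives
\[
(\pi_t-\lambda)D(at^m)f=[\pi_t,D(at^m)]f=\pi_tD_Cf,\qquad C=a\otimes(T_m-T_{-1}T_mT_1).
\]
With $j$ as in (\ref{4.1}), the second factor of $C$ sends $t^{-j-m-1}$ to $t^{-j-1}$ and kills the other monomials. Hence $t^{j+1}C=0$. Also $\tr C=0$, since $\tr a=0$. Lemma \ref{calculus}(b) now gives $\pi_tD_Cf\in\pi_t\cN_{j+1}\subset\cN_j$, and Lemma \ref{lift} yields
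\begin{equation}\label{4.2}
\pi(at^m)f\in\cS_\lambda,\qquad\pi(at^m)f\equiv D(at^m)f .
\end{equation}

It remains to check the bracket of $at^m$ and $bt^l$. By antisymmetry we may assume $m\ge l$. Then $m\ge0$ or $l\le0$, and in either case $T_mT_l=T_{m+l}$. Therefore
\[
[a\otimes T_m,\,b\otimes T_l]=[a,b]\otimes T_{m+l}+ba\otimes(T_{m+l}-T_lT_m).
\]
The operator $T_{m+l}-T_lT_m$ kills $t^{-i}$ for $i>m$ and agrees with $T_{m+l}$ on $t^{-i}$ for $1\le i\le m$. So it has finite rank and trace $m\,\delta_{m+l,0}$. Using (\ref{4.2}), the inclusion $D_A\cN\subset\cN$, and Lemma \ref{calculus}(a),(b), we obtain
\begin{align*}
[\pi(at^m),\pi(bt^l)]f&\equiv[D(at^m),D(bt^l)]f\\
&\equiv D([a,b]t^{m+l})f+m\,\delta_{m+l,0}\tr(ab)f\\
&\equiv\pi([at^m,bt^l])f .
\end{align*}
The first and last expressions lie in $\cS_\lambda$. They are equal because $\cS_\lambda\cap\cN=0$.
\end{proof}

\section{Relation Between the Two Actions}

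The matrix units $E_{uv}t^m$ with $u\ne v$ generate $\widehat{\fsl}_n$. The following statement therefore shows that the action of Theorem \ref{algebra} is the derivative of that of Theorem \ref{group}. The conjugation in its proof is taken from the calculation for $n=2$ in \cite[Section 4]{DZ1}.

\begin{prop}
For $u\ne v$ and $m\in\ZZ$, the one-parameter group $I+\epsilon E_{uv}t^m$ has a lift $\gamma_m(\epsilon)$ to $\widehat{SL_n}(F)$ such that, for all $f\in\cS_\lambda$ and $x\in X$,
\[
\frac{d}{d\epsilon}\Big|_{\epsilon=0}\pi(\gamma_m(\epsilon))f(x)=\pi(E_{uv}t^m)f(x).
\]
\end{prop}

\begin{proof}
For $m\ge0$, take the counting measure on $\{0\}$ and apply the chain rule to $f(x-\epsilon E_{uv}t^mx)$.

For $m=-j<0$, let $g$ be the diagonal matrix with $t^j$ in position $v$ and $1$ elsewhere, so that $gE_{uv}g^{-1}=E_{uv}t^{-j}$. Choose $\alpha=(g,\mu)\in\widehat M_0$ and put $\gamma_m(\epsilon)=\alpha\gamma_0(\epsilon)\alpha^{-1}$. By Theorem \ref{group}, $f=\pi(\alpha)h$ for some $h\in\cS_\lambda$. Differentiating under the integral (\ref{2.1}), we find that the derivative in question is the value at $x$ of $\pi(\alpha)D(E_{uv})h\in\cS_\lambda$.

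Let $s$ be multiplication by $g^{-1}$ on $\RR^n[t^{-1}]t^{-1}$. Then $s(E_{uv}\otimes T_{-j})g=E_{uv}\otimes T_{-j}T_j$, which differs from $E_{uv}\otimes1$ by a finite rank operator of trace zero. By (\ref{4.2}) and Lemma \ref{calculus}(b),(c),
\[
\pi(E_{uv}t^{-j})f\equiv D(E_{uv}t^{-j})\pi(\alpha)h\equiv\pi(\alpha)D(E_{uv})h .
\]
Both ends lie in $\cS_\lambda$, so they are equal.
\end{proof}

\end{document}
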